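\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{Self-repelling diffusions with an interaction kernel of infinite rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
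\maketitle

\begin{abstract}
Let $M$ be a compact Riemannian manifold and $V$ a smooth Mercer kernel whose eigenfunctions are eigenfunctions of the Laplacian. We consider the self-repelling diffusion
$$dX_t=\sigma dB_t(X_t)-\nabla V_t(X_t)dt,\qquad V_t=V_0+\int_0^tV(X_s,\cdot)ds .$$
Bena\"im and Gauthier proved that $(X_t,V_t)$ converges to equilibrium when $V$ has finite rank. We remove the rank assumption. The invariant probability is always unique, which answers a question of Bena\"im, Ciotir and Gauthier. From an explicit class of initial potentials, which contains $V_0=0$, the law of the process converges at the rate $t^{-1/2+o(1)}$, in Wasserstein distance and, for finite-dimensional marginals, in total variation. For every kernel of infinite rank, neither the exponent $1/2$ nor the class of initial potentials can be improved. In finite rank we bound the $L^2$ relaxation time from both sides; on the circle the constants do not depend on the rank.
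\end{abstract}

\noindent\textbf{Keywords:} self-interacting diffusions, unique ergodicity, degenerate diffusions in infinite dimension, hypocoercivity, polynomial mixing

\noindent MSC primary: 58J65, 60K35, 60J60; secondary 37A25, 47D07

\section{Introduction}
Given a Riemannian manifold $M$, a smooth function $V:M\times M\to\RR$ and $\sigma>0$, consider the equation
\begin{equation}\label{eq:model}
dX_t=\sigma dB_t(X_t)-\nabla V_t(X_t)dt,\qquad V_t=V_0+\int_0^tV(X_s,\cdot)\,ds .
\end{equation}
Here $\{B_t\}$ is a Brownian vector field and $V_0$ is an initial potential, equal to zero in the classical model.

If the integral in (\ref{eq:model}) is divided by $t$, one obtains the self-interacting diffusions of Bena\"im, Ledoux and Raimond \cite{BLR}. Without normalization, and on Euclidean space, (\ref{eq:model}) is the Brownian polymer of Durrett and Rogers \cite{DR}. For a positive definite interaction on the line, Tarr\`es, T\'oth and Valk\'o \cite{TTV} found an ergodic Gaussian measure for the environment seen from the particle.

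On a compact manifold, Bena\"im and Gauthier \cite{BG} treated kernels which are \emph{finite} positive combinations of products of Laplace eigenfunctions. In that case $(X_t,V_t)$ is a finite-dimensional hypoelliptic diffusion. They showed that it has a unique invariant probability, and that it converges exponentially fast in $L^2$ and in total variation. The best rates we know of are due to L\"orler \cite{Lor}, who used second-order lifts. The rates in both papers degenerate as the rank grows. For infinite rank, Bena\"im, Ciotir and Gauthier \cite{BCG} constructed the process on the circle and found a Gaussian invariant probability. They observed that the strong Feller property fails, and they conjectured that the invariant probability is nevertheless unique. We are not aware of a later proof, nor of a convergence result from a given initial condition.

Our standing assumptions are the following. We write $\nu$ for the normalized Riemannian measure.
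\begin{description}
\item[(i)] (\textbf{Compactness}) $M$ is a compact, connected, oriented smooth manifold of dimension $d$, with no boundary.
\item[(ii)] (\textbf{Diagonal Mercer kernel}) $V$ is smooth and
\begin{equation}\label{eq:V}
V(x,y)=\sum_{j\ge1}a_je_j(x)e_j(y),\qquad a_1\ge a_2\ge\dots>0,
\end{equation}
where the $e_j$ are orthonormal in $L^2(\nu)$ and $\Delta e_j=-\lambda_je_j$ with $\lambda_j>0$. The number of terms, called the \emph{rank}, may be finite or infinite.
\end{description}
Up to an additive constant, (ii) covers the heat kernel of $M$ and every smooth positive definite convolution kernel on a flat torus. Positive definiteness alone would not suffice: Gauthier and Monmarch\'e \cite{GM} showed that $X_t$ may converge to a point for a Mercer kernel of rank one.

The difficulty in infinite rank is that the $j$th mode needs a time of order $1/a_j$ to relax. At any time, infinitely many modes are still essentially at their initial values, and the law of the process is singular with respect to equilibrium. A truncation which approximates the process up to time $t$ must keep modes that have not relaxed by time $t$, so its spectral gap is of no use. We rely instead on estimates for the truncated process which do not involve this gap.

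\subsection*{An example: the periodic case}
Let $M=\RR/2\pi\mathbb{Z}$ and $V(x,y)=\sum_{k\ge1}c_k\cos(k(x-y))$, where the $c_k\ge0$ decrease rapidly and are not all zero. Let $\gamma$ be the law of the random function
$$y\mapsto\sum_{k\ge1}\frac{\sqrt{c_k}}{k}\big(\xi_k\cos(ky)+\xi_k'\sin(ky)\big),$$
where the $\xi_k,\xi'_k$ are independent standard Gaussian variables. The results of Section \ref{s:results}, where the terms used below are defined, specialize as follows.

\begin{theorem}\label{t:circle}
The only invariant probability of $(X_t,V_t)$ is $\nu\otimes\gamma$. If $V_0=0$, the Wasserstein distance from the law of $(X_t,V_t)$ to $\nu\otimes\gamma$ is $O(t^{-1/2+\eps})$ for every $\eps>0$. The exponent $1/2$ is optimal as soon as infinitely many $c_k$ are positive.

If $c_1=\dots=c_p=c$ and $c_k=0$ for $k>p$, then for every $p$ the $L^2$ relaxation time satisfies
$$\frac{2\sigma^2}{3c}\le\trel\le\frac{10\sigma^2}{c}+\frac{560}{\sigma^2}.$$
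\end{theorem}
For comparison, in the last example with $c=1/\pi$, the upper bound in \cite{Lor} is of order $\sigma^2+p^6\sigma^{-2}$.

\section{Description of the model}\label{s:model}
Throughout, $\theta=\sigma^2/2$, $b_j=\sqrt{a_j/\lambda_j}$, and $\eta$ is the smallest positive eigenvalue of $-\Delta$. The letter $C$ denotes a constant which may change from line to line. The smoothness of $V$ is used only through the next lemma.

\begin{lem}\label{l:smooth}
For all $\delta>0$ and $k\ge0$, one has $\sum_ja_j^\delta<\infty$ and $\lambda_j+\|e_j\|_{C^k}\le Ca_j^{-\delta}$.
\end{lem}
\begin{proof}
For every integer $p$, integrating $(-\Delta_x)^pV(x,y)$ against $e_j(x)e_j(y)$ gives $a_j\lambda_j^p\le\|\Delta_x^pV\|_\infty$. Elliptic regularity gives $\|e_j\|_{C^k}\le C\lambda_j^{k+d}$, and Weyl's law gives $\sum_j\lambda_j^{-d}<\infty$.
\end{proof}

Let $E$ be the closure in $C^1(M)$ of the linear span of the $e_j$. The state space is $\MM=M\times E$. We interpret $dB_t(X_t)$ as $\sum_iF_i(X_t)\circ dB^i_t$, where the $F_i$ are the tangential projections of the canonical basis for an isometric embedding of $M$ in a Euclidean space. For an initial condition $y=(x,v)\in\MM$, the drift in (\ref{eq:model}) is bounded on bounded time intervals. By Girsanov's theorem there is a solution $Y_t=(X_t,V_t)$, it is unique in law, and it is a Markov process on $\MM$. We write $(P_t)$ for its semi-group.

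The coordinates of $v\in E$ are $z_j(v)=b_j^{-1}\int ve_j\,d\nu$. Those of $V_t$ are
\begin{equation}\label{eq:Z}
Z_{j,t}=z_j(v)+\lambda_jb_j\int_0^te_j(X_s)\,ds .
\end{equation}
Conversely, for a finite or infinite sequence $z$, we set $v_z=\sum_jb_jz_je_j$.

Keeping the first $N$ modes leads to the \emph{system of rank $N$} on $M\times\RR^N$:
\begin{equation}\label{eq:SN}
dX_t=\sigma dB_t(X_t)-\nabla v_{Z_t}(X_t)dt,\qquad dZ_{j,t}=\lambda_jb_je_j(X_t)dt,\quad j\le N.
\end{equation}
Up to a rescaling of the variables, this is the system of \cite{BG}. Let $(P^N_t)$ be its semi-group, let $\gamma_N$ be the standard Gaussian measure on $\RR^N$, and let $\mu_N=\nu\otimes\gamma_N$. We use the following facts from \cite[Propositions 1--4 and Theorem 5]{BG}.
\begin{itemize}
\item The measure $\mu_N$ is invariant, and $(P^N_t)$ is a strongly continuous contraction semi-group on $L^2(\mu_N)$. The space $C_c^\infty$ is a core for its generator $(L,D(L))$.
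\item From any initial point, the law at any positive time has a smooth density with compact support.
\end{itemize}
The operators $\nabla,\dv,\Delta$ act on the variable $x$. We put $\partial_j=\partial/\partial z_j$, whose adjoint is $\partial_j^*=z_j-\partial_j$. Then $L=\theta\Delta+A$ on $C_c^\infty$, where
\begin{align}
Af&=\sum_{j\le N}b_j\big(\lambda_je_j\partial_jf-z_j\nabla e_j\cdot\nabla f\big)\notag\\
&=-\dv\Big(\sum_{j\le N}b_j\,\partial_jf\,\nabla e_j\Big)-\sum_{j\le N}b_j\,\partial_j^*(\nabla e_j\cdot\nabla f).\label{eq:A}
\end{align}
The second expression shows that $A$ is antisymmetric. With $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denoting the inner product and norm of $L^2(\mu_N)$, it follows that
\begin{equation}\label{eq:energy}
\langle Lf,f\rangle=-\theta\|\nabla f\|^2,\qquad f\in D(L).
\end{equation}

We compare (\ref{eq:model}) with (\ref{eq:SN}) by a change of measure.

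\begin{lem}\label{l:girs}
Let $\tilde Z$ be an adapted $\RR^N$-valued process with the same increments as $(Z_j)_{j\le N}$. Suppose that $\|V_s-v_{\tilde Z_s}\|_{C^1}\le\delta$ for $s$ in an interval of length $t$, where $\delta$ is a constant. Let $\mathbb{Q}$ be the law of $(X,\tilde Z)$ on this interval, and $\mathbb{Q}_0$ the law of the solution of (\ref{eq:SN}) with the same initial distribution. Then the relative entropy and the total variation distance satisfy
$$H(\mathbb{Q}|\mathbb{Q}_0)\le\frac{\delta^2t}{2\sigma^2},\qquad\|\mathbb{Q}-\mathbb{Q}_0\|_{TV}\le\frac{\delta\sqrt t}{2\sigma}.$$
Moreover, for all $y\in\MM$, $s>0$ and $n\ge1$, the vector $(X_s,Z_{1,s},\dots,Z_{n,s})$ has a compactly supported density in $L^2(\nu\otimes dz)$.
\end{lem}
\begin{proof}
The pair $(X,\tilde Z)$ solves (\ref{eq:SN}) with an additional drift bounded by $\delta$. Girsanov's theorem gives the entropy bound, and also $\int(d\mathbb{Q}/d\mathbb{Q}_0)^2d\mathbb{Q}_0\le e^{\delta^2t/\sigma^2}$. Pinsker's inequality gives the second bound. For the last claim, take $N=n$ and $\tilde Z=(Z_j)_{j\le n}$ on $[0,s]$. If $p$ and $p_0$ are the densities at time $s$ under $\mathbb{Q}$ and $\mathbb{Q}_0$, then $\int p^2/p_0<\infty$, and $p_0$ is bounded with compact support.
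\end{proof}

The results are stated in Section \ref{s:results}. Section \ref{s:unique} proves uniqueness of the invariant probability. Section \ref{s:L2} establishes a hypocoercive inequality in finite rank, from which Section \ref{s:TV} derives the rate in arbitrary rank. Section \ref{s:sharp} shows that this rate is optimal.

\section{Presentation of the results}\label{s:results}
\begin{defin}
Let $\gamma$ be the law of $v_\xi$, where the $\xi_j$ are independent standard Gaussian variables, and let $\mu=\nu\otimes\gamma$. By Lemma \ref{l:smooth}, the series $v_\xi$ converges almost surely in every $C^k(M)$.
\end{defin}

\begin{theorem}\label{t:unique}
The measure $\mu$ is the unique invariant probability of $(P_t)$ on $\MM$. This remains true if the smoothness of $V$ is replaced by the condition
\begin{equation}\label{eq:lowreg}
\sum_j\big(b_j+a_j\|e_j\|_\infty\big)\|e_j\|_{C^1}<\infty .
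\end{equation}
\end{theorem}

\begin{rem}
In \cite{BCG}, $M$ is the circle and $\sum_kk^{10}c_k^2<\infty$. This implies (\ref{eq:lowreg}), and the state space used there embeds in $\MM$. So Theorem \ref{t:unique} proves the conjecture of \cite{BCG}.
\end{rem}

We turn to the speed of convergence, beginning with finite rank. Complete the $e_j$ into an orthonormal basis $(\varphi_m)$ of the mean-zero functions in $L^2(\nu)$, with $\Delta\varphi_m=-\ell_m\varphi_m$. Set $\Lambda=\max_{j\le N}\lambda_j$ and
\begin{equation}\label{eq:Gamma}
\Gamma_N=\sup_{x\in M}\sum_{\ell_m\le\Lambda}\frac1{\ell_m}\Big(\varphi_m(x)^2+\frac{|\nabla\varphi_m(x)|^2}{\Lambda}\Big),\qquad
\kappa_N=1+\frac{28\,a_1\Gamma_N}{\sigma^4}.
\end{equation}
The standard local Weyl bound $\sum_{\ell_m\le s}(\varphi_m^2+|\nabla\varphi_m|^2/s)\le Cs^{d/2}$, summed over dyadic $s$, shows that $\Gamma_N$ is at most $C$ if $d=1$, $C\log(2+\Lambda)$ if $d=2$, and $C\Lambda^{d/2-1}$ if $d\ge3$. On a circle of radius $r$, with $\Lambda=p^2/r^2$, one finds $\Gamma_N=2r^2(\sum_{k\le p}k^{-2}+1/p)\le4r^2$.

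The relaxation time $\trel$ is the first time at which the norm of $P^N_t$ on the mean-zero functions of $L^2(\mu_N)$ is at most $e^{-1}$.

\begin{theorem}\label{t:L2}
For all $f\in L^2(\mu_N)$ and $t\ge0$,
$$\|P^N_tf-\mu_N(f)\|\le\frac{10}9\exp\Big(-\frac{2a_Nt}{9\sigma^2\kappa_N}\Big)\|f-\mu_N(f)\|.$$
Moreover,
$$\frac{\sigma^2}{3a_N}\le\trel\le\frac{5\sigma^2}{a_N}+\frac{140\,a_1\Gamma_N}{\sigma^2a_N}.$$
\end{theorem}

\begin{rem}
The two bounds agree up to a universal factor when $\sigma^4\ge a_1\Gamma_N$; for smaller $\sigma$ they do not. On the circle of radius $r$ with the kernel $(\pi r)^{-1}\sum_{k\le p}\cos(k(x-y)/r)$, Theorem \ref{t:L2} gives $\trel\le C(\sigma^2r+\sigma^{-2}r^2)$. The bound in \cite{Lor} is $C(\sigma^2r+\sigma^{-2}(p^6+r^2))$. For $\sigma^4=r$, we thus attain the lower bound of order $r^{3/2}$ from \cite{Lor}, uniformly in $p$.
\end{rem}

To state the main result we need a class of initial conditions and two classes of test functions.

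\begin{defin}
A point $y=(x,v)\in\MM$ is \emph{tempered} if $\sup_ja_j^\delta|z_j(v)|<\infty$ for every $\delta>0$.
\end{defin}
By Lemma \ref{l:smooth}, tempered potentials are smooth, and $v$ is tempered as soon as $z_j(v)$ grows at most polynomially in $\lambda_j$. This includes $v=0$, every $v=\int V(x,\cdot)m(dx)$ with $m$ a finite measure, and $\gamma$-almost every $v$. In finite rank, every point is tempered.

\begin{defin}
Let $\cB_n$ be the set of Borel functions of $(x,z_1,\dots,z_n)$ which are bounded by $1$. Let $\Lip_k$ be the set of Borel functions on $\MM$ such that
$$|f(x,v)-f(x',v')|\le\mathbf 1_{x\ne x'}+\|v-v'\|_{C^k}.$$
The associated Wasserstein distance is $W_k(\mu',\mu)=\sup_{f\in\Lip_k}|\mu'(f)-\mu(f)|$.
\end{defin}

\begin{theorem}\label{t:rate}
Let $y$ be tempered, let $\eps>0$, and let $\cF$ be one of the classes $\cB_n$ or $\Lip_k$. There is a constant $C$ such that, for all $t\ge1$ and $f\in\cF$,
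\begin{enumerate}
\item[1)] $|P_tf(y)-\mu(f)|\le Ct^{-1/2+\eps}$;
\item[2)] $\PP_y\Big(\big|\frac1t\int_0^tf(Y_s)ds-\mu(f)\big|>t^{-1/2+\eps}\Big)\le Ct^{-2}$.
\end{enumerate}
In particular, the law of $Y_t$ converges to $\mu$ at the rate $t^{-1/2+\eps}$ in every $W_k$, and its finite-dimensional marginals converge at this rate in total variation.
\end{theorem}

The Borel--Cantelli lemma, applied to 2) at integer times, gives an ergodic theorem.

\begin{cor}
If $y$ is tempered and $f\in\cF$ is bounded, then $\PP_y$-almost surely $\frac1t\int_0^tf(Y_s)ds=\mu(f)+O(t^{-1/2+\eps})$ for every $\eps>0$.
\end{cor}

The last theorem shows that Theorem \ref{t:rate} is optimal for every kernel of infinite rank.

\begin{theorem}\label{t:sharp}
Assume that the rank is infinite. Put $w(t)=W_0(P_t(y,\cdot),\mu)$ and $w_X(t)=\|\PP_y(X_t\in\cdot)-\nu\|_{TV}$.
\begin{enumerate}
\item[1)] For all $y$ and $t$, the measures $P_t(y,\cdot)$ and $\mu$ are mutually singular, and $P_t$ has norm $1$ on the mean-zero functions of $L^2(\mu)$.
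\item[2)] If $w(t)=O(t^{-1/2+\eps})$ for every $\eps>0$, then $y$ is tempered. For some tempered $y$, $w(t)$ is not $O(t^{-1/2})$.
\item[3)] Let $\eps>0$. For every $y$, $w(t)$ is not $O(t^{-1/2-\eps})$. For $\mu$-almost every $y$, neither is $w_X(t)$.
\end{enumerate}
\end{theorem}

\begin{rem}
We do not know whether $P_t(y,\cdot)$ converges, at some slower rate, for every non-tempered $y$. In dimension one we obtain convergence of time averages from every $y$; see Remark \ref{r:cesaro}.
\end{rem}

\section{Proof of Theorem \ref{t:unique}}\label{s:unique}
Only (\ref{eq:lowreg}) is assumed in this section. Put $\omega_N=\sum_{j>N}a_j\|e_j\|_\infty\|e_j\|_{C^1}$. Then $\omega_N\to0$, and $t\mapsto V_t$ is $\omega_0$-Lipschitz with values in $C^1(M)$. The coordinates $z_j$ generate the Borel $\sigma$-field of $E$, so a measure on $\MM$ is determined by its finite-dimensional marginals.

\subsection*{Existence}
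For $\gamma$-almost every $v$, the potential $v_N=\sum_{j\le N}b_jz_j(v)e_j$ tends to $v$ in $C^1$. Apply Lemma \ref{l:girs} on $[0,t]$, with $\tilde Z=(Z_j)_{j\le N}$ and $\delta=\|v-v_N\|_{C^1}+t\omega_N$. For $f\in\cB_n$, it shows that $P_t^Nf\to P_tf$ $\mu$-almost everywhere. Since $\mu_N(P^N_tf)=\mu(f)$, dominated convergence gives $\mu(P_tf)=\mu(f)$.

\subsection*{Uniqueness}
We first show that the position becomes independent of the potential. Combining the entropy inequality with a Feynman--Kac bound is a standard device in hydrodynamic limits, going back to the entropy method of \cite{GPV}.

\begin{lem}\label{l:indep}
Let $f=\varphi(x)g(z_1,\dots,z_n)$, with $\varphi$ continuous, $\nu(\varphi)=0$, $g$ Lipschitz and $|f|\le1$. Then $\frac1t\int_0^tP_sf(y)\,ds\to0$ for every $y\in\MM$.
\end{lem}
\begin{proof}
Let $\Pi$ denote averaging over $x$. For the system of rank $N\ge n$ and $\beta\in\RR$, let $u_s$ be the expectation of $\exp(\beta\int_0^sf)$, as a function of the starting point. Then $u_0=1$ and $\partial_su=(L+\beta f)u$. As $\Pi f=0$, we have $\langle fu,u\rangle=\langle f(u-\Pi u),u+\Pi u\rangle$. Hence, by (\ref{eq:energy}),
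$$\frac d{ds}\|u\|^2\le-2\theta\eta\|u-\Pi u\|^2+4|\beta|\,\|u\|\,\|u-\Pi u\|\le\frac{2\beta^2}{\theta\eta}\|u\|^2 .$$
Thus, whatever $N$ is,
\begin{equation}\label{eq:FK0}
\|u_t\|\le\exp\big(\beta^2t/(\theta\eta)\big).
\end{equation}

Fix $y=(x,v)$ and $\delta>0$, and put $s_0=\delta/\omega_0$. The measure $\gamma$ charges every open ball of $E$, because the span of the $e_j$ is dense and the tail of the series $v_\xi$ tends to zero. By Fatou's lemma there is $c>0$ such that the set $O_N=\{z\in\RR^N:\|v_z-v\|_{C^1}<\delta\}$ has $\gamma_N(O_N)\ge c$ for all large $N$. Given $t$, choose such an $N$ with $t\omega_N\le\delta$. (In finite rank, let $N$ be the rank.)

Let $\zeta$ have law $\gamma_N(\cdot\,|\,O_N)$ and be independent of the process. Set
$$\tilde Z_{j,s}=\zeta_j+Z_{j,s}-Z_{j,s_0},\qquad j\le N .$$
For $s_0\le s\le s_0+t$,
$$\|V_s-v_{\tilde Z_s}\|_{C^1}\le\|V_{s_0}-v\|_{C^1}+\|v-v_\zeta\|_{C^1}+t\omega_N\le3\delta .$$
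By Lemma \ref{l:girs}, $X_{s_0}$ has a density $p\in L^2(\nu)$. So $(X_{s_0},\zeta)$ has a density $\rho$ with respect to $\mu_N$, and $\|\rho\|\le c^{-1/2}\|p\|$, a bound independent of $t$. The entropy inequality, Lemma \ref{l:girs} and (\ref{eq:FK0}) give
$$\beta\,\EE\int_{s_0}^{s_0+t}f(X_s,\tilde Z_s)ds\le\frac{9\delta^2t}{2\sigma^2}+\log\|\rho\|+\frac{\beta^2t}{\theta\eta}.$$
Also $|f(X_s,\tilde Z_s)-f(Y_s)|\le C\delta$, because $|\tilde Z_{j,s}-Z_{j,s}|\le3\delta/b_j$. Taking $\beta=\pm\delta$, we obtain $\limsup_t|\frac1t\int_0^tP_sf(y)ds|\le C\delta$, with $C$ independent of $\delta$.
\end{proof}

Let $\mu'$ be an invariant probability. By dominated convergence, $\mu'(f)=0$ for every $f$ as in Lemma \ref{l:indep}. Therefore $\mu'=\nu\otimes\gamma'$ for some probability $\gamma'$ on $E$.

To identify $\gamma'$, take $g\in C_c^\infty(\RR^n)$, $j\le n$ and $\psi=e_j(x)g(z_1,\dots,z_n)$. By It\^o's formula, $\psi(Y_t)-\int_0^t\Theta(Y_s)ds$ is a martingale, where
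$$\Theta=-\theta\lambda_je_jg-g\,\nabla v\cdot\nabla e_j+e_j\sum_{k\le n}\lambda_kb_ke_k\partial_kg,
\qquad\int\Theta\,d\nu=\lambda_jb_j(\partial_jg-z_jg).$$
Since $\Theta$ is not known to be $\mu'$-integrable, we use the cutoff $\chi_r(v)=\min(1,(2-\|v\|_{C^1}/r)_+)$. The function $\chi_r\Theta$ is bounded, and $t\mapsto\chi_r(V_t)$ is $(\omega_0/r)$-Lipschitz. The product rule and the stationarity of $\chi_r(V_t)\psi(Y_t)$ give $|\mu'(\chi_r\Theta)|\le\omega_0\|\psi\|_\infty/r$. Integrating first in $x$, and then letting $r\to\infty$, we find
$$\int(\partial_jg-z_jg)\,d\gamma'=0 .$$
So the $n$-dimensional marginal of $\gamma'$, multiplied by $e^{|z|^2/2}$, has zero gradient in the sense of distributions. This marginal is therefore $\gamma_n$, and $\gamma'=\gamma$. \qed

\section{Exponential decay in $L^2(\mu_N)$}\label{s:L2}
We follow the modified norm method of Dolbeault, Mouhot and Schmeiser \cite{DMS}, which was applied to this model in \cite{BG}. As in \cite{FLL} and the works cited there, the resolvent in the corrector is shifted. Two choices are made to suit the present problem. The corrector is built from $(-\Delta)^{-1}A$ rather than $A$, and its error term is estimated in $H^{-1}(M)$.

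The rank $N$ is fixed in this section and in Section \ref{ss:finite}. There we write $P_t,\Gamma,\kappa$ for $P_t^N,\Gamma_N,\kappa_N$, all sums over modes stop at $N$, and
$$T=\frac{\theta\kappa}{a_1}=\frac\theta{a_1}+\frac{7\Gamma}\theta,\qquad\tau_n=\frac{\theta\kappa}{a_n}\ge T\quad(n\le N).$$
Let $\Pi$ be the average over $x$, let $f^\perp=f-\Pi f$, and let $\Pi_n$ be the average over $(x,z_1,\dots,z_n)$. The definition (\ref{eq:Gamma}) implies $\Gamma\ge1/\eta$, so that
\begin{equation}\label{eq:poinc}
\|f^\perp\|^2\le\Gamma\|\nabla f\|^2 .
\end{equation}

For functions $g$ of $z$ alone, define
$$\cN g=\sum_ja_j\partial_j^*\partial_jg,\qquad\cE(g)=\langle g,\cN g\rangle=\sum_ja_j\|\partial_jg\|^2,\qquad Gg=\sum_jb_je_j\partial_jg .$$
The Hermite polynomial of multi-degree $(k_j)$ is an eigenfunction of $\cN$, with eigenvalue $\sum_ja_jk_j$. Expanding in this basis gives
\begin{equation}\label{eq:bochner}
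\sum_la_l\,\cE(\partial_lg)\le\|\cN g\|^2 .
\end{equation}
By (\ref{eq:A}) and the orthogonality of the $e_j$,
\begin{equation}\label{eq:G}
\Pi Gg=0,\qquad Ag=-\Delta Gg,\qquad\langle\nabla Gg,\nabla Gg'\rangle=\langle\cN g,g'\rangle .
\end{equation}
For $f\in L^2(\mu_N)$, put $\hat f=(a_1+\cN)^{-1}\Pi f$ and
\begin{equation}\label{eq:q}
q(f)^2=\langle\Pi f,\cN\hat f\rangle=a_1\cE(\hat f)+\|\cN\hat f\|^2\le\|\Pi f\|^2 .
\end{equation}
If $f\in C_c^\infty$, Mehler's formula shows that $\hat f$ is smooth with bounded derivatives. This justifies the integrations by parts below. Finally, define
$$Rf=G\hat f,\qquad S=-\frac{R+R^*}{2T},\qquad\Phi(f)=\langle(I+S)f,f\rangle,\qquad\cD(f)=\theta\|\nabla f\|^2+\frac{q(f)^2}{2T}.$$

\begin{prop}\label{p:hypo}
The operator $S$ has norm at most $1/10$. For all $f\in D(L)$ and $n\le N$:
\begin{enumerate}
\item[(i)] $\|f^\perp\|^2+q(f)^2\le2T\cD(f)$ and $\|Sf\|^2\le T\cD(f)$;
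\item[(ii)] $\|f-\Pi_nf\|^2\le4\tau_n\cD(f)$;
\item[(iii)] $2\langle(I+S)f,Lf\rangle\le-\cD(f)$.
\end{enumerate}
\end{prop}

\subsection{Application to the proof of Theorem \ref{t:L2}}
Let $f\in D(L)$ have mean zero, so that $\Pi_NP_tf=0$. Proposition \ref{p:hypo} gives
$$\frac d{dt}\Phi(P_tf)\le-\frac{\|P_tf\|^2}{4\tau_N}\le-\frac{\Phi(P_tf)}{4.4\,\tau_N}.$$
Hence $\|P_tf\|\le\frac{10}9e^{-t/(9\tau_N)}\|f\|$ and $\trel\le10\tau_N$. These are the two upper bounds.

The lower bound is the usual $H^{-1}$ estimate of an additive functional. Let $u_t=P_tz_N-z_N$. By (\ref{eq:SN}), $z_N\in D(L)$ and $Lz_N=-b_N\Delta e_N$, so $\partial_tu=Lu-b_N\Delta e_N$. Since $\|b_N\nabla e_N\|^2=a_N$,
$$\frac d{dt}\|u\|^2\le-2\theta\|\nabla u\|^2+2\sqrt{a_N}\,\|\nabla u\|\le\frac{a_N}{\sigma^2}.$$
Thus $\|P_tz_N\|\ge1-\sqrt{a_Nt}/\sigma$, and $\trel\ge(1-e^{-1})^2\sigma^2/a_N\ge\sigma^2/(3a_N)$. \qed

\subsection{Proof of Proposition \ref{p:hypo}}
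The main step is the following estimate.

\begin{lem}\label{l:key}
For $f\in C_c^\infty$, one has $|\langle AG\hat f,f^\perp\rangle|\le2\sqrt\Gamma\,q(f)\,\|\nabla f\|$.
\end{lem}
\begin{proof}
Let $U=\nabla G\hat f$ and $\Psi=a_1|U|^2+\sum_la_l|\partial_lU|^2$. By (\ref{eq:bochner}), (\ref{eq:G}) and (\ref{eq:q}), $\mu_N(\Psi)\le q(f)^2$. The vector fields $\mathbf e_k=\nabla e_k/\sqrt{\lambda_k}$ are orthonormal in $L^2(\nu)$. Formula (\ref{eq:A}) reads $AG\hat f=-\dv\mathcal X-\mathcal Y$, where
$$\mathcal X=\sum_jb_je_j\,\partial_jU,\qquad\mathcal Y=\sum_k\sqrt{a_k}\,\partial_k^*(\mathbf e_k\cdot U).$$
By the Cauchy--Schwarz inequality, $|\mathcal X|^2\le\Psi\sum_je_j^2/\lambda_j\le\Gamma\Psi$. Therefore
$$|\langle\dv\mathcal X,f^\perp\rangle|\le\sqrt\Gamma\,q(f)\|\nabla f\|.$$

To handle $\mathcal Y$, let $w_1,\dots,w_N$ be functions of $z$. The relation $[\partial_l,\partial_k^*]=\delta_{kl}$ gives
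\begin{align}
\Big\|\sum_k\sqrt{a_k}\,\partial_k^*w_k\Big\|^2&=\sum_ka_k\|w_k\|^2+\sum_{k,l}\langle\sqrt{a_l}\,\partial_lw_k,\sqrt{a_k}\,\partial_kw_l\rangle\notag\\
&\le\sum_k\Big(a_1\|w_k\|^2+\sum_la_l\|\partial_lw_k\|^2\Big).\label{eq:skor}
\end{align}
We apply this twice. First, let $\mathcal Y_m=\int\mathcal Y\varphi_m\,d\nu$ and take $w_k=\int\mathbf e_k\cdot(\varphi_mU)\,d\nu$. Bessel's inequality, applied to $\varphi_mU$ and to each $\varphi_m\partial_lU$, gives $\|\mathcal Y_m\|^2\le\mu_N(\varphi_m^2\Psi)$. Second, fix $x$ and take $w_k=\mathbf e_k(x)\cdot U(x,\cdot)$. After integration in $x$, this gives $\|\mathcal Y\|^2\le\mu_N(\Psi\sum_k|\mathbf e_k|^2)$. We use the first bound for $\ell_m\le\Lambda$ and the second for the remaining $m$:
$$\sum_m\frac{\|\mathcal Y_m\|^2}{\ell_m}\le\mu_N\Big(\Psi\Big[\sum_{\ell_m\le\Lambda}\frac{\varphi_m^2}{\ell_m}+\frac1\Lambda\sum_k|\mathbf e_k|^2\Big]\Big)\le\Gamma q(f)^2 .$$
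Expanding $f^\perp$ in the basis $(\varphi_m)$, we conclude that $|\langle\mathcal Y,f^\perp\rangle|\le\sqrt\Gamma\,q(f)\|\nabla f\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hypo}]
We have $T\ge2\sqrt{7\Gamma/a_1}\ge5\sqrt{\Gamma/a_1}$. By (\ref{eq:poinc}), (\ref{eq:G}) and (\ref{eq:q}),
$$\|Rf\|\le\big(\Gamma\cE(\hat f)\big)^{1/2}\le\tfrac T5\,q(f)\le\tfrac T5\|\Pi f\|.$$
Since $\Pi R=0$, it follows that $\|R^*f\|\le\frac T5\|f^\perp\|$ and
$$|\langle Sf,f\rangle|\le\tfrac15\|\Pi f\|\,\|f^\perp\|\le\tfrac1{10}\|f\|^2.$$
As $S$ is symmetric, $\|S\|\le1/10$.

(i) The first inequality follows from (\ref{eq:poinc}) and $\Gamma\le\theta T/7$. The second follows from the first and from $\|Sf\|\le(q(f)+\|f^\perp\|)/10$.

(ii) On the Hermite polynomials which involve one of $z_1,\dots,z_n$, we have $\cN\ge a_n$, and hence $\cN(a_1+\cN)^{-1}\ge a_n/(2a_1)$. So $\|f-\Pi_nf\|^2\le\|f^\perp\|^2+(2a_1/a_n)q(f)^2$, and we conclude by (i).

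(iii) By (\ref{eq:energy}), both sides are continuous in the graph norm, so we may take $f\in C_c^\infty$. By (\ref{eq:G}), $\langle G\hat f,A\Pi f\rangle=q(f)^2$. Using Lemma \ref{l:key},
\begin{align*}
\langle Rf,Lf\rangle&=q(f)^2-\theta\langle\nabla G\hat f,\nabla f\rangle-\langle AG\hat f,f^\perp\rangle\\
&\ge q(f)^2-\big(\theta/\sqrt{a_1}+2\sqrt\Gamma\big)q(f)\|\nabla f\|\\
&\ge\tfrac12q(f)^2-\big(\theta^2/a_1+4\Gamma\big)\|\nabla f\|^2 .
\end{align*}
Next, $RLf=Gg$ with $g=(a_1+\cN)^{-1}\Pi Af$. By antisymmetry and (\ref{eq:G}),
$$\cE(g)\le\langle Af,g\rangle=-\langle\nabla f,\nabla Gg\rangle\le\|\nabla f\|\,\cE(g)^{1/2}.$$
Thus $\|\nabla Gg\|\le\|\nabla f\|$, and (\ref{eq:poinc}) gives $|\langle RLf,f\rangle|=|\langle Gg,f^\perp\rangle|\le\Gamma\|\nabla f\|^2$. Since $\theta^2/a_1+5\Gamma\le\theta T$, we obtain
$$2\langle(I+S)f,Lf\rangle=-2\theta\|\nabla f\|^2-\frac{\langle Rf,Lf\rangle+\langle RLf,f\rangle}T\le-\cD(f).\qedhere$$
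\end{proof}

\section{Decay in total variation and in Wasserstein distance}\label{s:TV}
We now extract from Proposition \ref{p:hypo} a bound on the relaxation of the first $n$ modes. It involves neither the coefficients $a_j$ with $j>n$ nor the $L^2$ norm of the initial density, except through the logarithm of the latter. We first bound time averages. We then show that the semi-group varies slowly in time, so that the value at a given time can be recovered from time averages.

\subsection{Estimates in finite rank}\label{ss:finite}
Let $Y^N$ solve (\ref{eq:SN}) with initial law $\rho\mu_N$, and put $h=\log(2\|\rho\|)$.

The first lemma applies the modified norm to a Feynman--Kac semi-group, an idea of Birrell and Rey-Bellet \cite{BRB} (see also \cite{Mon}). Proposition \ref{p:hypo}(ii) lets us replace the relaxation time of the whole system by $\tau_n$.

\begin{lem}\label{l:conc}
Let $n\le N$ and $f\in\cB_n$ with $\mu_N(f)=0$. Let $J\subset\RR_+$ be an interval of length $t$, and put $I_J=\int_Jf(Y^N_s)ds$. Then for all $\beta\in\RR$ and $r>0$,
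$$\EE e^{\beta I_J}\le e^{h+14\beta^2\tau_nt},\qquad|\EE I_J|\le8\sqrt{h\tau_nt},\qquad\PP(|I_J|\ge r)\le2e^{h-r^2/(56\tau_nt)}.$$
\end{lem}
\begin{proof}
Let $u_s=e^{s(L+\beta f)}1$. Since $\Pi_nu$ does not depend on the variables of $f$, we have $\langle fu,u\rangle=\langle f(u-\Pi_nu),u+\Pi_nu\rangle$. By Proposition \ref{p:hypo}(i) and (ii),
$$|\langle(I+S)u,fu\rangle|\le\|u\|\big(2\|u-\Pi_nu\|+\|Su\|\big)\le5\|u\|\sqrt{\tau_n\cD(u)}.$$
Then by (iii),
$$\frac d{ds}\Phi(u)\le-\cD(u)+10|\beta|\,\|u\|\sqrt{\tau_n\cD(u)}\le25\beta^2\tau_n\|u\|^2\le28\beta^2\tau_n\Phi(u).$$
As $\Phi(1)=1$, we get $\|u_t\|\le2e^{14\beta^2\tau_nt}$. If $J=[s,s+t]$, then $\EE e^{\beta I_J}=\langle\rho,P_su_t\rangle\le\|\rho\|\,\|u_t\|$, which proves the first bound. The other two follow from Jensen's and Markov's inequalities, after optimizing in $\beta$.
\end{proof}

The second lemma follows the classical passage from square function estimates to analyticity of a semi-group.

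\begin{lem}\label{l:ritt}
For all $r,t>0$, the operator $(P_r-I)P_t$ has norm at most $(2\sqrt\kappa\,r+5T)/t$.
\end{lem}
\begin{proof}
The reflection $z\mapsto-z$ preserves $\mu_N$ and $\cD$. It changes $A$ into $-A$, and so conjugates $P_t$ to $P_t^*$. Integrating Proposition \ref{p:hypo}(iii) in time, we get for $f\in D(L)$ and $f'\in D(L^*)$
\begin{equation}\label{eq:square}
\int_0^\infty\cD(P_sf)ds\le1.1\|f\|^2,\qquad\int_0^\infty\cD(P^*_sf')ds\le1.1\|f'\|^2 .
\end{equation}
Let $Qg=a_1\hat g$, and take $u\in D(L)$ and $g\in D(L^*)$. By (\ref{eq:G}), (\ref{eq:q}) and density of $C_c^\infty$,
$$|\langle Lu,Qg\rangle|=|\langle\nabla u,\nabla GQg\rangle|\le\sqrt{a_1}\,\|\nabla u\|\,q(g)\le\sqrt{2\kappa\,\cD(u)\cD(g)}.$$
The operator $I-Q$ is symmetric and nonnegative, with $\langle(I-Q)g,g\rangle=\|g^\perp\|^2+q(g)^2$. Hence, by Proposition \ref{p:hypo}(i),
$$|\langle u,(I-Q)g\rangle|\le2T\sqrt{\cD(u)\cD(g)}.$$
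Now let $0\le s\le t$, $u=P_sf$ and $g=P^*_{t-s}f'$. Then
$$\langle(P_r-I)P_tf,f'\rangle=\int_0^r\langle LP_{r'}u,Qg\rangle\,dr'+\langle P_ru-u,(I-Q)g\rangle .$$
The left side does not depend on $s$. Integrate over $s\in[0,t]$, and use the two bounds above, the Cauchy--Schwarz inequality and (\ref{eq:square}). This gives
$$t\,|\langle(P_r-I)P_tf,f'\rangle|\le1.1\big(\sqrt{2\kappa}\,r+4T\big)\|f\|\,\|f'\|.\qedhere$$
\end{proof}

We combine the two lemmas through a finite difference of high order, as in the proofs of the Landau--Kolmogorov and Whitney inequalities. The purpose is the same as that of Blunck's interpolation of analyticity between $L^p$ spaces \cite{Blu}.

\begin{prop}\label{p:point}
Let $f$ be as in Lemma \ref{l:conc}. For every integer $m\ge1$ and every $t\ge40mT$,
$$|\EE f(Y^N_t)|\le128\,m\,\kappa^{1/4}\sqrt{h\tau_n/t}+2^{-m}e^h .$$
\end{prop}
\begin{proof}
Let $g(s)=\langle\rho,P_sf\rangle$ and $r_*=t/(16m\sqrt\kappa)$. For $0<r\le r_*$, Lemma \ref{l:ritt} shows that $(P_r-I)P_{t/(4m)}$ has norm at most $\frac12+\frac12=1$. Therefore
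$$\Big|\sum_{i=-m}^m(-1)^i\binom{2m}{m+i}g(t+ir)\Big|=\Big|\Big\langle\rho,\big((P_r-I)P_{t/(4m)}\big)^{2m}P_{t/2-mr}f\Big\rangle\Big|\le e^h .$$
Average the sum over $r\in(0,r_*]$ and isolate the term $i=0$. The central binomial coefficient is the largest one, and it is at least $2^m$. Hence
$$|g(t)|\le2^{-m}e^h+\sum_{1\le|i|\le m}\frac1{|i|r_*}\Big|\int_t^{t+ir_*}g(s)ds\Big|.$$
By Lemma \ref{l:conc}, the last sum is at most
$$16\sum_{i=1}^m\sqrt{\frac{h\tau_n}{ir_*}}\le32\sqrt{\frac{mh\tau_n}{r_*}}=128\,m\,\kappa^{1/4}\sqrt{h\tau_n/t}.\qedhere$$
\end{proof}

\begin{rem}\label{r:cesaro}
If $d=1$, then $\tau_n$ is bounded independently of $N$, and Lemma \ref{l:conc} can replace (\ref{eq:FK0}) in the proof of Lemma \ref{l:indep}. This gives $\frac1t\int_0^tP_sf(y)ds\to\mu(f)$ for every $y\in\MM$ and every Lipschitz $f\in\cB_n$.
\end{rem}

\subsection{Proof of Theorem \ref{t:rate}}
From now on, $P_t$ is again the semi-group of (\ref{eq:model}). Fix a tempered point $y=(x,v)$. If $\cF=\cB_{n_0}$, put $k=1$. If $\cF=\Lip_k$, put $n_0=1$; we may then assume that $k\ge1$ and that $f$ vanishes at $(x,0)$. In both cases
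\begin{equation}\label{eq:crude}
|f(Y_s)|\le C(1+s),\qquad|\mu(f)|\le C,
\end{equation}
so it is enough to consider large $t$. We write $t^{o(1)}$ for a quantity which is $O(t^\delta)$ for every $\delta>0$, uniformly in $f\in\cF$.

\medskip\noindent\emph{Step 1: truncation.}
Let $N$ be the number of indices $j$ with $a_j\ge t^{-6}$. For large $t$ we have $N\ge n_0$. By Lemma \ref{l:smooth} and temperedness,
\begin{equation}\label{eq:small}
N+\kappa_N+\max_{j\le N}\big(\lambda_j+\|e_j\|_{C^k}+|z_j(v)|\big)=t^{o(1)}.
\end{equation}
Let $\zeta_j=0$ for $j\le n_0$. For $n_0<j\le N$, let the $\zeta_j$ be uniform on $[-t^{-3},t^{-3}]$, independent of each other and of the process. Put $\tilde Z_{j,s}=Z_{j,s}+\zeta_j$ and $\tilde Y_s=(X_s,\tilde Z_s)$. For $s\le t$,
\begin{equation}\label{eq:tail}
\|V_s-v_{\tilde Z_s}\|_{C^k}\le\sum_{j>N}\big(b_j|z_j(v)|+ta_j\|e_j\|_\infty\big)\|e_j\|_{C^k}+t^{-3}\sum_jb_j\|e_j\|_{C^k}\le Ct^{-5/2}.
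\end{equation}
Here we used Lemma \ref{l:smooth} again, together with the bound $\sum_{j>N}a_j^\alpha\le Ct^{-6(\alpha-\delta)}$ for $0<\delta<\alpha$.

Let $Y^N$ solve (\ref{eq:SN}), with the law of $\tilde Y_1$ as initial law. By Lemma \ref{l:girs} and (\ref{eq:tail}), we can couple the two processes so that
\begin{equation}\label{eq:couple}
\tilde Y_{1+s}=Y^N_s\quad\text{for all }s\le t-1,\text{ outside an event of probability }Ct^{-2}.
\end{equation}

We now bound $h$. Let $p$ be the density of $(X_1,Z_{1,1},\dots,Z_{n_0,1})$. It does not depend on $t$, and it is square integrable by Lemma \ref{l:girs}. The density $\tilde p$ of $\tilde Y_1$ with respect to $\nu\otimes dz$ has $p$ as a marginal, and $\tilde p\le t^{3N}p$. Hence $\int\tilde p^2\le t^{3N}\int p^2$. By (\ref{eq:Z}) and (\ref{eq:small}), $|z|^2=t^{o(1)}$ on the support of $\tilde p$. So the density $\rho=(2\pi)^{N/2}e^{|z|^2/2}\tilde p$ with respect to $\mu_N$ satisfies
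$$h=\log(2\|\rho\|)=t^{o(1)}.$$

\medskip\noindent\emph{Step 2: decomposition of the test function.}
We construct $\tilde f=\sum_{n\le N}g_n$, where $g_n$ is a bounded Borel function of $(x,z_1,\dots,z_n)$, such that
\begin{gather}
\sum_{n\le N}a_n^{-1/2}\|g_n\|_\infty=t^{o(1)},\qquad|\mu(f)-\mu_N(\tilde f)|\le Ct^{-2},\label{eq:dec1}\\
\sup_{s\le t-1}|f(Y_{1+s})-\tilde f(Y^N_s)|\le Ct^{-2}\quad\text{outside an event of probability }Ct^{-2}.\label{eq:dec2}
\end{gather}
If $\cF=\cB_{n_0}$, take $\tilde f=g_{n_0}=f$ and use (\ref{eq:couple}).

If $\cF=\Lip_k$, let $C_1=\sup_j\lambda_jb_j\|e_j\|_\infty$, which is finite. Let $K=C_1+2\sqrt{h+4\log t}$, and let $\chi$ be the projection of $\RR$ onto $[-K,K]$. Define
$$f_n(x,z)=f\Big(x,\sum_{j\le n}b_j\chi(z_j)e_j\Big),\qquad g_1=f_1,\qquad g_n=f_n-f_{n-1}\quad(n\ge2),$$
so that $\tilde f=f_N$. Then
$$\|g_n\|_\infty\le\mathbf 1_{n=1}+Kb_n\|e_n\|_{C^k}.$$
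Since $b_n\le\sqrt{a_n/\eta}$, the first part of (\ref{eq:dec1}) follows from (\ref{eq:small}). For the second part, with $\xi$ a standard Gaussian variable,
$$|\mu(f)-\mu_N(\tilde f)|\le\sum_{j>N}b_j\|e_j\|_{C^k}+\EE(|\xi|-K)_+\sum_jb_j\|e_j\|_{C^k}\le Ct^{-2}.$$
To prove (\ref{eq:dec2}), note that by the Cauchy--Schwarz inequality and invariance of $\mu_N$,
$$\PP\big(|Z^N_{j,s}|>K-C_1\big)\le\|\rho\|\big(2e^{-(K-C_1)^2/2}\big)^{1/2}\le t^{-4}.$$
The coordinates $Z^N_j$ are $C_1$-Lipschitz in time. A union bound over $j\le N$ and integer $s\le t$ thus shows that they all stay in $[-K,K]$ up to time $t$, outside an event of probability $Ct^{-2}$. Together with (\ref{eq:tail}) and (\ref{eq:couple}), this gives (\ref{eq:dec2}).

\medskip\noindent\emph{Step 3: conclusion.}
For each nonzero $g_n$, let $\bar g_n=(g_n-\mu_N(g_n))/(2\|g_n\|_\infty)$, which belongs to $\cB_n$. Take $m=\lceil2(h+\log t)\rceil$. Then $2^{-m}e^h\le1/t$, and $40mT=t^{o(1)}\le t-1$ for large $t$. Recall that $\tau_n=\theta\kappa_N/a_n$. Proposition \ref{p:point} gives, uniformly in $n\le N$,
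$$|\EE\bar g_n(Y^N_{t-1})|\le t^{o(1)}(a_nt)^{-1/2}.$$
Summing with (\ref{eq:dec1}), we get $|\EE\tilde f(Y^N_{t-1})-\mu(f)|\le t^{-1/2+o(1)}$. By (\ref{eq:crude}), (\ref{eq:dec2}) and $\|\tilde f\|_\infty=t^{o(1)}$, we also have $|P_tf(y)-\EE\tilde f(Y^N_{t-1})|\le C/t$. This proves 1).

For 2), Lemma \ref{l:conc} shows that
$$\Big|\int_0^{t-1}\bar g_n(Y^N_s)ds\Big|\le a_n^{-1/2}t^{(1+\eps)/2}\qquad\text{for all }n\le N,$$
outside an event of probability $2N\exp(h-t^\eps/(56\theta\kappa_N))\le Ct^{-2}$. With (\ref{eq:crude}), (\ref{eq:dec1}) and (\ref{eq:dec2}), this gives
$$\Big|\int_0^tf(Y_s)ds-t\mu(f)\Big|\le t^{(1+\eps)/2+o(1)}$$
outside an event of probability $Ct^{-2}$. The right side is less than $t^{1/2+\eps}$ for large $t$. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}
In this section $o(1)$ refers to $j\to\infty$. We use Lemma \ref{l:smooth} without further mention.

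\subsection*{Proof of assertion 1)}
By (\ref{eq:Z}), $|Z_{j,t}-z_j(v)|\le t\lambda_jb_j\|e_j\|_\infty$, which tends to $0$ as $j\to\infty$. So $P_t(y,\cdot)$ is carried by the set of points whose coordinates satisfy $z_j-z_j(v)\to0$. This set is $\mu$-negligible, by the second Borel--Cantelli lemma. The same bound shows that $\|P_tz_j-z_j\|_\infty\to0$, while $z_j$ has mean $0$ and norm $1$ in $L^2(\mu)$.

\subsection*{Proof of assertion 2)}
The function $b_jz_j$ and the indicators of Borel subsets of $M$ belong to $\Lip_0$. Hence $b_j|\EE Z_{j,t}|\le w(t)$ and $w_X\le\min(1,w)$. Taking expectations in (\ref{eq:Z}), we find
\begin{equation}\label{eq:lower}
|z_j(v)|\le\frac{w(t)}{b_j}+2\lambda_jb_j\|e_j\|_\infty\int_0^tw_X(s)\,ds .
\end{equation}
Suppose that $w(t)=O(t^{-1/2+\eps})$ for some $\eps\ge0$. Taking $t=1/a_j$ in (\ref{eq:lower}) gives
$$|z_j(v)|\le C\sqrt{\lambda_j}\,(1+\|e_j\|_\infty)\,a_j^{-\eps}.$$
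If this holds for every $\eps>0$, then $y$ is tempered. With $\eps=0$, it fails for the tempered potential with coordinates $z_j(v)=\lambda_j(1+\|e_j\|_\infty)$.

\subsection*{Proof of assertion 3)}
By 2), we may assume that $y$ is tempered. The function $f_j=b_j|z_j-z_j(v)|$ belongs to $\Lip_0$, and $\mu(f_j)\ge b_j\sqrt{2/\pi}$. Fix $\delta\in(0,1)$ and let $t_j=a_j^{-1+\delta}$. Theorem \ref{t:rate} 2), applied to $e_j/\|e_j\|_\infty\in\cB_1$, gives
$$P_{t_j}f_j(y)=a_j\,\EE\Big|\int_0^{t_j}e_j(X_s)ds\Big|\le a_j\|e_j\|_\infty\,t_j^{1/2+o(1)}\le b_j\,a_j^{\delta/2-o(1)}.$$
So for large $j$,
$$w(t_j)\ge\frac{b_j}2=t_j^{-1/(2-2\delta)-o(1)}.$$
Since $\delta$ is arbitrary, $w(t)$ is not $O(t^{-1/2-\eps})$.

Finally, $\mu$-almost every $y$ is tempered and has $z_j(v)\not\to0$. Suppose that $w_X(t)=O(t^{-1/2-\eps})$ for such a $y$, where we may assume $\eps<1/2$. Take $t=a_j^{-1-\eps}$ in (\ref{eq:lower}), and bound $w(t)$ by Theorem \ref{t:rate}. We obtain
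$$|z_j(v)|\le a_j^{\eps/2-o(1)}+a_j^{\eps/2+\eps^2-o(1)}\longrightarrow0,$$
a contradiction. \qed

\end{document}
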